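\documentclass[a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Tilt}{\mathrm{Tilt}}
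\newcommand{\GL}{\mathrm{GL}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Abelian envelopes of the HOMFLY-PT category at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the HOMFLY-PT skein category has no abelian envelope when $q^2$ is a root of unity of order $e\geq 2$, and we construct a replacement. For each framing parameter $q^n$ there is a family of ribbon tensor categories $\cU(n,\tau)$, $\tau\in\C$, which are pairwise distinct local abelian envelopes. Our main result is their universal property. Exact ribbon functors out of $\cU(n,\tau)$ classify the Hecke objects whose $e$-th exterior power has dimension $\tau$, which satisfy one exactness condition in degree $e$, and whose Frobenius twist is killed by no Schur functor. This extends to roots of unity the universal property, due to Entova-Aizenbud, Hinich and Serganova, of the abelian envelope of Deligne's category $\uRep(\GL_\delta)$. That envelope reappears as the M\"uger centre of $\cU(n,\tau)$, and the proof lifts exactness from the centre to the whole category.
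\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Del07}, Deligne studied the category $\uRep(\GL_\delta)$, which is the free Karoubian rigid symmetric monoidal category on an object of dimension $\delta\in\C$. It is not abelian when $\delta\in\Z$, and he asked for the abelian tensor category which should replace it. The answer was given by Entova-Aizenbud, Hinich and Serganova \cite{EHS20}. They constructed a tensor category $\cV_\delta$ such that exact symmetric monoidal functors $\cV_\delta\to\cT$ classify the objects of $\cT$ which have dimension $\delta$ and are killed by no Schur functor. One says that $\cV_\delta$ is the \emph{abelian envelope} of $\uRep(\GL_\delta)$. Abelian envelopes have since become a main source of new tensor categories \cite{Cou21,BEO23,CEOP23}.

The braided counterpart of Deligne's category is the HOMFLY-PT skein category $\OS(z,t)$ of framed oriented tangles, where $z=q-q^{-1}$ \cite{Tur89,Bru17}. It is the free ribbon category on an object whose braiding satisfies the Hecke relation, and it interpolates the representation categories of quantum $\GL_N$. When $q^2\neq 1$ is a root of unity it fails to be semisimple for two reasons. Contractions need not split, as in Deligne's category. In addition the Hecke algebras are not semisimple, so that Schur functors are no longer cut out by idempotents. We know of no earlier answer to either part of the following question.

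\begin{question}\label{q-main}
Let $q^2\neq1$ be a root of unity. Does $\OS(z,t)$ have an abelian envelope? If not, which tensor categories take the place of $\cV_\delta$, and which objects do they classify?
\end{question}

This paper answers the first part in the negative, for every $t$. For the second part, it constructs the analogues of $\cV_\delta$ and proves their universal property. They depend on a continuous parameter $\tau$ which is invisible in $\OS(z,t)$ and is carried by the M\"uger centre.

\subsection{Main results}
Fix $q\in\C$ such that $q^2$ has order $e\geq2$. A \emph{Hecke object with twist $t$} in a ribbon tensor category $\cT$ is a nonzero object $W$ whose braiding $\sigma$ and twist $\theta$ satisfy
\begin{equation}\label{eq-hecke}
\sigma_{W,W}-\sigma_{W,W}^{-1}=z,\qquad \theta_W=t.
\end{equation}
The Hecke algebra $H_d$, with generators $T_1,\dots,T_{d-1}$, then acts on $W^{\ot d}$. We define divided powers, exterior powers and a Frobenius twist by
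\[
\Gamma^dW=\bigcap_i\ker(T_i-q),\quad
\Lambda^dW=W^{\ot d}\Big/\sum_i\ker(T_i-q),\quad
W^{[1]}=\coker(\Gamma^{e-1}W\ot W\to\Gamma^eW),
\]
where the last map is multiplication. These are values of a right exact functor $S_W$, which evaluates quantum polynomial functors at $W$ (\S\ref{s-schur}).

We call $W$ \emph{regular} if the higher derived functors of $S_W$ vanish on the Frobenius twist. This asks for the exactness of one finite complex built from $W^{\ot e}$. The symmetric groups act on the tensor powers of $W^{[1]}$, and we call $W$ \emph{generic} if no Schur functor kills $W^{[1]}$.

For $n\in\Z$ and $\tau\in\C$ we construct a ribbon tensor category $\cU(n,\tau)$, which is generated by a Hecke object $V$ and contains $\OS(z,q^n)$ as a full subcategory. Our main theorem is the following.

\begin{thm}[{\ref{t-universal}, \ref{c-nonintegral}}]\label{t-intro-main}
Let $\cT$ be a ribbon tensor category. Evaluation at $V$ is an equivalence from the groupoid of exact ribbon functors $\cU(n,\tau)\to\cT$ to the groupoid of regular, generic Hecke objects $W\in\cT$ with twist $q^n$ and $\dim\Lambda^eW=\tau$.

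If $e\tau\notin\Z$ then genericity follows from the other conditions. If $e=2$ then regularity is automatic.
\end{thm}

The quantum Frobenius identifies the M\"uger centre of $\cU(n,\tau)$ with $\cV_\delta$, where $\delta$ is an affine function of $\tau$ (Cor.~\ref{c-centre}). The centre is generated by $V^{[1]}$. A regular Hecke object gives rise to a functor of derived categories, and the difficulty is to show that this functor preserves the hearts. We prove that this can be checked on the generator $V$ and on the centre.

\begin{thm}[{\ref{t-lift}}]\label{t-intro-lift}
Let $\cT$ be a tensor category and $F:D^b(\cU(n,\tau))\to D^b(\cT)$ a triangulated monoidal functor. Suppose that
\begin{enumerate}
\item $F(V)$ and $F(V^{[1]})$ lie in $\cT$,
\item $F$ kills no Schur functor of $V^{[1]}$.
\end{enumerate}
Then $F$ restricts to an exact functor $\cU(n,\tau)\to\cT$.
\end{thm}

\subsection{Local abelian envelopes}
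Coulembier \cite{Cou21b} showed that the faithful monoidal functors from a rigid category to tensor categories are classified by a family of \emph{local abelian envelopes}. If an abelian envelope exists, it is the only member of this family.

\begin{thm}[{\ref{t-envelopes}}]\label{t-intro-env}
If $t\notin\pm q^{\Z}$, then $\OS(z,t)$ admits no monoidal functor to a tensor category. If $t=\pm q^n$, then the categories $\cU(n,\tau)$, $\tau\in\C$, are pairwise distinct local abelian envelopes of $\OS(z,t)$. In particular $\OS(z,t)$ never has an abelian envelope.
\end{thm}

Thm.~\ref{t-intro-main} says exactly which ribbon functors factor through each of these envelopes. We do not classify the local envelopes attached to Hecke objects which are not regular or not generic.

\subsection{Interpolation in non-semisimple settings}
We construct $\cU(n,\tau)$ by an ultraproduct in rank and characteristic, following Deligne \cite{Del07} and Harman \cite{Har16}. The appearance of a new parameter is familiar in characteristic $p$, where the dimensions of exterior powers define a $p$-adic dimension \cite{EHO18}. At a root of unity, the pair $(n,\tau)$ appears in the work of Harman and Hopkins on quantum integer-valued polynomials \cite{HH17}. Quantum polynomial functors were introduced in \cite{HY17}, and evaluated on more general braided vector spaces in \cite{BK17}.

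The closest predecessor of Thm.~\ref{t-intro-main} is \cite{EHS20}, whose proof uses the supergroups $\GL(m|m')$. Later constructions of envelopes use objects which split morphisms \cite{Cou21,BEO23}, or the property that every object is a quotient of an object of the given subcategory \cite{CEOP23}. Our proof needs neither. Interpolation categories are realized as tilting objects in highest weight categories in \cite{FG25}. Other recent universal properties include the classification of the two local envelopes of the second Delannoy category \cite{CS26}, and a universal property for the interpolation of symmetric groups in positive characteristic \cite{DIC26}.

\subsection{Layout of the paper}
Section \ref{s-prelim} collects the facts we need about quantum $\GL_N$ and constructs $\cU(n,\tau)$. In \S\ref{s-lift} we prove Thm.~\ref{t-intro-lift}. In \S\ref{s-hecke} we attach a derived functor to each regular Hecke object, deduce Thm.~\ref{t-intro-main}, and prove Thm.~\ref{t-intro-env}.

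\section{Preliminaries}\label{s-prelim}

\subsection{Categories}
A \emph{tensor category} is an essentially small $\C$-linear abelian rigid monoidal category with $\End(\One)=\C$. Its tensor product is exact and its unit is simple \cite{CEOP23}. Hence a tensor product of nonzero objects is nonzero, and an exact monoidal functor between tensor categories is faithful. All functors are linear. The \emph{M\"uger centre} $Z_2(\cT)$ of a braided category consists of the objects whose double braiding with every object is the identity.

The category $\OS(z,t)$ is the free $\C$-linear ribbon category on an object $V$ subject to (\ref{eq-hecke}) and $\dim V=(t-t^{-1})/z$. The algebra $\End(V^{\ot d})$ is the Hecke algebra $H_d$, in which $(T_i-q)(T_i+q^{-1})=0$ \cite{Tur89,Bru17}. Taking a partial trace in (\ref{eq-hecke}) shows that every Hecke object has dimension $(t-t^{-1})/z$. It therefore defines a ribbon functor out of $\OS(z,t)$.

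\begin{thm}[{\cite[Thm.~A]{Cou21b}}]\label{t-cou}
There is a family of faithful monoidal functors $\Phi_\gamma:\OS(z,t)\to\cT_\gamma$ to tensor categories with the following property. Every faithful monoidal functor from $\OS(z,t)$ to a tensor category is isomorphic to $G\Phi_\gamma$, for a unique $\gamma$ and an exact monoidal functor $G$ which is unique up to isomorphism.
\end{thm}

The $\cT_\gamma$ are the local abelian envelopes.

\subsection{Quantum groups}\label{s-qg}
In this subsection $\Bbbk$ is any field, and either $q^2\in\Bbbk$ has order $e$ or $q=1$. We call the second case \emph{classical}. Let $\bU$ be Lusztig's divided power form of $U_q(\mathfrak{gl}_N)$ over $\Bbbk$, with generators $\sE_i^{(r)},\sF_i^{(r)}$ and halves $\bU^\pm$. Let $\Rep_q(\GL_N)$ be the ribbon category of its finite-dimensional modules with weights in $\Z^N$. The vector representation $V$ satisfies (\ref{eq-hecke}) with $t=q^N$. For a composition $\alpha$ we write $\Gamma^\alpha=\bigotimes_i\Gamma^{\alpha_i}V$ and $\Lambda^\alpha=\bigotimes_i\Lambda^{\alpha_i}V$.

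For partitions $\lambda,\mu$ and large $N$, we denote by $(\lambda,\mu)$ the dominant weight
\[
(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1),
\]
and we abbreviate $(\lambda,\emptyset)$ to $\lambda$. For $\eta\in\Z^N$ put $\eta^\pm=\sum_i\max(\pm\eta_i,0)$.

\begin{defn}
The \emph{size} of a module is the maximum of $\eta^++\eta^-$ over its weights $\eta$. Its \emph{depth} is the maximum of $\eta^-$. A module of depth $0$ is \emph{polynomial}.
\end{defn}

The functions $\eta^\pm$ are convex and symmetric. So the simple module $L(\lambda,\mu)$ has size $|\lambda|+|\mu|$ and depth $|\mu|$, and both invariants are subadditive under tensor product. A partition $\lambda$ is \emph{restricted} if $\lambda_i-\lambda_{i+1}<e$ for all $i$. We use the following standard facts.

\begin{itemize}
\item[(Q1)] The modules of size at most $d$ form a highest weight category. Its tilting modules are the sums of summands of the modules $\Lambda^\alpha\ot(\Lambda^\beta)^*$ with $|\alpha|+|\beta|\leq d$ \cite{Don98}. The Weyl module $\Delta(\eta)$ is the quotient of $\bU^-$ by the left ideal generated by the $\sF_i^{(r)}$ with $r>\eta_i-\eta_{i+1}$ \cite[\S\S14.3--14.4]{Lus93}. There is an exact duality $X\mapsto X^\vee$ which preserves characters, with natural isomorphisms $(X\ot Y)^\vee\cong X^\vee\ot Y^\vee$.

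\item[(Q2)] For $N\geq d$, the polynomial modules of degree $d$ are the modules for the $q$-Schur algebra $\End_{H_d}(V^{\ot d})$. Let $M^\alpha$ be the permutation module of $H_d$. The modules $\Gamma^\alpha=\Hom_{H_d}(M^\alpha,V^{\ot d})$ are projective generators, and $\Hom(\Gamma^\alpha,\Gamma^\beta)=\Hom_{H_d}(M^\beta,M^\alpha)$. If $\lambda\vdash d$ is restricted then $L(\lambda)$ embeds in $V^{\ot d}$ \cite[Ch.~2, 4]{Don98}. In the classical case with $d!\neq0$ in $\Bbbk$, every $L(\lambda)$ is a summand of $V^{\ot d}$.

\item[(Q3)] There are associative merges $\Lambda^a\ot\Lambda^b\to\Lambda^{a+b}$ and coassociative splits in the other direction. A split followed by a merge is the quantum binomial coefficient $\genfrac{[}{]}{0pt}{1}{a+b}{a}$. The space $\Hom(\Lambda^\alpha,\Lambda^\beta)$ is spanned by \emph{double coset diagrams}. Such a diagram splits the factors of $\Lambda^\alpha$, applies the braid of a reduced word with all crossings of one sign, and merges the strands into the factors of $\Lambda^\beta$ \cite[Thms.~1, 4]{Bru24}.

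\item[(Q4)] If $q^2$ has order $e$, there is an exact, fully faithful monoidal functor $\Fr:\Rep(\GL_N)\to\Rep_q(\GL_N)$ which multiplies weights by $e$. Its image consists of the modules with all weights in $e\Z^N$. If $\lambda_0$ and $\mu_0$ are restricted then
\[
L(\lambda_0+e\lambda_1,\mu_0+e\mu_1)\cong L(\lambda_0,\mu_0)\ot\Fr L^{\cl}(\lambda_1,\mu_1),
\]
where $L^{\cl}$ denotes a classical simple module \cite[Ch.~3]{Don98}, \cite[Ch.~35]{Lus93}.
\end{itemize}

The form of quantum $\GL_N$ used in \cite{Don98} is a cocycle twist of ours \cite{AST91}, so it has the same monoidal category of modules. We write $V^{[1]}=\Fr V^{\cl}=L((e))$. This is the cokernel of the multiplication $\Gamma^{e-1}\ot V\to\Gamma^e$, as one sees on the monomial basis.

A weight vector is \emph{singular} if it is nonzero and killed by all $\sE_i^{(r)}$ with $r>0$.

\begin{lemma}\label{l-singular}
Let $Y$ be simple with highest weight vector $y_+$, and let $X$ be any module. A singular vector of $Y\ot X$ has a nonzero component in $y_+\ot X$. The same holds for $X\ot Y$.
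\end{lemma}

\begin{proof}
Write the vector as $x=\sum y_a\ot x_a$, where the $x_a$ form a weight basis of $X$. Among the $a$ with $y_a\neq0$, choose one for which the weight of $x_a$ is minimal. The coefficient of $x_a$ in $\sE_i^{(r)}x$ is a nonzero multiple of $\sE_i^{(r)}y_a$. So $y_a$ is singular, and hence proportional to $y_+$.
\end{proof}

The next lemma is well known, see \cite{Neg23} for general quantum groups in characteristic $0$.

\begin{lemma}\label{l-centre}
Suppose $q^2$ has order $e$. Modules in the image of $\Fr$ lie in the M\"uger centre. Conversely, a module whose double braiding with $V$ is the identity lies in the image of $\Fr$.
\end{lemma}

\begin{proof}
The quasi-$R$-matrix is a product over the positive roots $\beta$ of sums of terms $\sF_\beta^{(r)}\ot\sE_\beta^{(r)}$, with coefficients divisible by $[r]!$. The terms with $r\geq e$ vanish. Those with $0<r<e$ act by zero if one tensor factor has weights in $e\Z^N$. The double braiding then acts on vectors of weights $\eta,\eta'$ by $q^{2(\eta,\eta')}=1$. Conversely, the double braiding on $X\ot V$ is triangular with diagonal entries $q^{2\eta_i}$, where $\eta$ runs over the weights of $X$.
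\end{proof}

\subsection{Ultraproducts}\label{s-ultra}
We return to $q\in\C$. Fix $n\in\Z$ and $\tau\in\C$. Let $\bar n\in\{0,\dots,e-1\}$ be the residue of $n$ modulo $e$, and put
\begin{equation}\label{eq-delta}
\delta=\bar n+q^{e(n-e)}e\tau .
\end{equation}
Note that $q^e=\pm1$.

Enumerate the nonzero elements of $R=\Z[q,\delta]$. After inverting the first $j$ of them, $R$ still has a point over a number field. Hence there is a homomorphism $R\to\mathbb{F}_{p_j}$ which kills none of them. Let $q_j,\delta_j$ be the images of $q,\delta$. We have $p_j\to\infty$, and we may assume that $p_j>2e$ and that $q_j^2$ has order $e$. Choose integers $N_j\geq j$ with
\[
N_j\equiv n\pmod{2e},\qquad N_j\equiv\delta_j\pmod{p_j}.
\]
Fix a nonprincipal ultrafilter on the indices $j$. The ultraproduct of the fields $\Bbbk_j=\overline{\mathbb{F}}_{p_j}$ contains $R$, is algebraically closed, and has the cardinality of $\C$. We identify it with $\C$ over $R$.

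\begin{defn}
The category $\cU=\cU(n,\tau)$ is the full subcategory of the ultraproduct of the categories $\Rep_{q_j}(\GL_{N_j})$ on the sequences of modules of bounded size and bounded length. The category $\cU^{\cl}$ is defined in the same way with $q_j$ replaced by $1$.
\end{defn}

These categories are abelian, with kernels and cokernels computed termwise. Their simple objects are the $L(\lambda,\mu)$, respectively the $L^{\cl}(\lambda,\mu)$. We write $\cU_{\leq b}$ for the Serre subcategory of objects of depth at most $b$, and $\Pol=\cU_{\leq0}$. We write $\Tilt$ for the additive Karoubian subcategory generated by the $\Lambda^\alpha\ot(\Lambda^\beta)^*$, and $\Proj$ for the one generated by the $\Gamma^\alpha$.

\begin{prop}\label{p-ultra}
The categories $\cU$ and $\cU^{\cl}$ are ribbon tensor categories which contain the Weyl modules. In both, the natural functors
\[
K^b(\Tilt)\to D^b(\cU),\qquad K^b(\Proj)\to D^b(\Pol)
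\]
are braided monoidal equivalences. Moreover:
\begin{enumerate}
\item $V\in\cU$ defines a fully faithful ribbon functor $\iota:\OS(z,q^n)\to\cU$, and $\dim\Lambda^eV=\tau$;
\item $\Fr$ is a monoidal equivalence $\cU^{\cl}\to Z_2(\cU)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $d$, and let $A_j$ be the basic quasi-hereditary algebra of the category of modules of size at most $d$ at index $j$. By (Q1), duality and (Q3), the dimension of the Ringel dual of $A_j$ is bounded independently of $j$. The characteristic tilting module of a quasi-hereditary algebra is built by finitely many universal extensions \cite{Rin91}, so its dimension is bounded in terms of the dimension of the algebra. Ringel duality is an involution, so $\dim A_j$ is bounded.

It follows that each Weyl module and each $\Lambda^\alpha\ot(\Lambda^\beta)^*$ has bounded length. Every simple module is a subquotient of one of the latter. So $\cU$ is closed under tensor products, and it inherits the ribbon structure. The objects of size at most $d$ are the modules for the ultraproduct of the $A_j$, which is a finite-dimensional quasi-hereditary algebra over $\C$. The derived category of such an algebra is the bounded homotopy category of its tilting modules, and also of its projective modules. Letting $d$ grow gives the first equivalence, and the $q$-Schur algebras give the second. The same arguments apply to $\cU^{\cl}$.

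By (Q2) we have $\End(V^{\ot d})=H_d$, so $\iota$ is fully faithful by duality. The $q$-Lucas theorem gives $\genfrac{[}{]}{0pt}{1}{N_j}{e}=q_j^{e(n-e)}(N_j-\bar n)/e$, so $\dim\Lambda^eV=\tau$ by (\ref{eq-delta}). Part (2) follows from (Q4) and Lemma \ref{l-centre}.
\end{proof}

The category $\Pol$ is the category of modules for the $q$-Schur algebras over $\C$, and does not depend on $n$ or $\tau$. In $\cU^{\cl}$, every $L^{\cl}(\lambda)$ is a summand of a tensor power of $V^{\cl}$. The objects $\Fr L^{\cl}(\lambda)$ are the Schur functors of $V^{[1]}$.

\section{Lifting exactness from the M\"uger centre}\label{s-lift}

In this section $\cT$ is any tensor category, not necessarily braided. We regard it as the heart of $D^b(\cT)$, and write $D^{\geq0}$ and $D^{\leq0}$ for the two halves of the standard $t$-structure. All three are closed under tensor products and summands.

\begin{defn}
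A triangulated functor $F$ to $D^b(\cT)$ is \emph{multiplicative} if $F(\One)\cong\One$ and there are natural isomorphisms $F(X\ot Y)\cong F(X)\ot F(Y)$.
\end{defn}

A monoidal functor preserves duals, so the following implies Thm.~\ref{t-intro-lift}.

\begin{thm}\label{t-lift}
Let $F:D^b(\cU)\to D^b(\cT)$ be multiplicative. Suppose that
\begin{enumerate}
\item $F$ sends $V$, $V^{[1]}$ and their duals into $\cT$,
\item $F(\Fr L^{\cl}(\nu))\neq0$ for every partition $\nu$.
\end{enumerate}
Then $F(\cU)\subset\cT$. The same holds for $\cU^{\cl}$, with $\Fr$ replaced by the identity.
\end{thm}

Everything in this section applies to $\cU^{\cl}$ as well as to $\cU$, with the convention that in $\cU^{\cl}$ every partition is restricted.

\begin{proof}
We run the argument below twice, first for $\cU^{\cl}$ and then for $\cU$. On the second run, the classical case applies to $F\circ\Fr$. So we may then assume that $F$ sends the M\"uger centre into $\cT$.

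Put $F^\dagger(X)=F(X^\vee)^*$. Using the braiding of $\cU$, we see that $F^\dagger$ is multiplicative. It satisfies (1) and (2), because $\vee$ fixes simple objects. Moreover $F(X)\in D^{\leq0}$ if and only if $F^\dagger(X^\vee)\in D^{\geq0}$.

We show that $F(\cU_{\leq b})\subset\cT$ by induction on $b$, for all $F$ at once. Since $\vee$ preserves depth, it is enough at each step to show that $F(\cU_{\leq b})\subset D^{\geq0}$. For $b=0$ this is Prop.~\ref{p-poly}.

Let $b\geq1$, fix $d$, and let $\cA$ be the category of objects of depth at most $b$ and size at most $d$. By Lemma \ref{l-amplitude}, it suffices to embed each simple object $L(\lambda,\mu)$ of $\cA$ in an object of $\cA$ which $F$ sends into $\cT$. There are three cases.
\begin{itemize}
\item If $|\mu|<b$, then $F(L(\lambda,\mu))\in\cT$ by induction.
\item If $|\mu|=b$ and $\mu$ is not restricted, then (Q4) writes $L(\lambda,\mu)$ as the tensor product of an object of depth less than $b$ and an object of the M\"uger centre. So again $F(L(\lambda,\mu))\in\cT$.
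\item If $|\mu|=b$ and $\mu$ is restricted, then Prop.~\ref{p-embed} embeds $L(\lambda,\mu)$ in an object $(Y\ot V^*)/Q$ of $\cA$. By Prop.~\ref{p-mono}, $F$ sends this object into $\cT$. \qedhere
\end{itemize}
\end{proof}

It remains to prove the four statements just used.

\subsection{Polynomial objects}

\begin{lemma}\label{l-amplitude}
Let $\cA$ be an abelian category with finitely many simple objects, all of whose objects have finite length. Let $F:D^b(\cA)\to D^b(\cT)$ be triangulated. Suppose that every simple object embeds in an object $K\in\cA$ with $F(K)\in D^{\geq0}$. Then $F(\cA)\subset D^{\geq0}$.
\end{lemma}

\begin{proof}
We may assume $F\neq0$. There is a least $m$ such that $H^mF$ is nonzero on $\cA$, and then $H^mF(L)\neq0$ for some simple $L$. Embed $L$ in $K$ as in the statement, and consider the exact sequence
\[
H^{m-1}F(K/L)\to H^mF(L)\to H^mF(K).
\]
The first term vanishes by the choice of $m$. So $H^mF(K)\neq0$, and $m\geq0$.
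\end{proof}

\begin{prop}\label{p-poly}
Let $F:D^b(\Pol)\to D^b(\cT)$ be multiplicative, with $F(V)$ and $F(V^{[1]})$ in $D^{\geq0}$. Then $F(\Pol)\subset D^{\geq0}$.
\end{prop}

\begin{proof}
We use induction on the degree $d$, and apply Lemma \ref{l-amplitude} to the polynomial objects of degree $d$. If $\lambda$ is restricted then $L(\lambda)$ embeds in $V^{\ot d}$. Otherwise $L(\lambda)\cong L(\lambda_0)\ot\Fr L^{\cl}(\lambda_1)$ with $|\lambda_0|<d$. The second factor is a summand of a tensor power of $V^{[1]}$, so $F(L(\lambda))\in D^{\geq0}$.
\end{proof}

\subsection{Restricted simple objects}

\begin{prop}\label{p-embed}
Let $\lambda$ be any partition and $\mu$ a restricted partition of $b\geq1$. There is a partition $\mu'$ of $b-1$ with the following property. If $Y=L(\lambda,\mu')$, and $Q$ is the largest subobject of $Y\ot V^*$ of depth less than $b$, then $L(\lambda,\mu)$ embeds in $(Y\ot V^*)/Q$.
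\end{prop}

\begin{proof}
There are finitely many choices of $\mu'$, so it suffices to prove this in $\Rep_q(\GL_N)$ at each large index $j$. Put $a=|\lambda|$ and write $N=N'+N''$ with $N',N''\geq a+b$.

For $\GL_{N''}$, the module $L(\mu)$ embeds in $V\ot V^{\ot(b-1)}$. Hence it embeds in $V\ot L(\mu')$ for some composition factor $L(\mu')$ of $V^{\ot(b-1)}$. This defines $\mu'$. Let $M=Y\ot V^*$, and let $K\subset M$ be the smallest submodule such that $M/K$ has depth less than $b$. Since $M^\vee\cong M$, we must show that $L(\lambda,\mu)$ is a quotient of $K$.

Let $X$ be a module all of whose weights satisfy $\eta^+\leq a$. Denote by $X^{\tp}$ the sum of its weight spaces with $\eta_1+\dots+\eta_{N'}=a$. This is a module for the Levi subgroup $\GL_{N'}\times\GL_{N''}$, and it is killed by $\sE_{N'}^{(r)}$ for $r>0$. So a Levi submodule $B\subset X^{\tp}$ generates the submodule $\bU^-B$ of $X$, and $(\bU^-B)^{\tp}=B$. In particular, if $X$ is simple then $X^{\tp}$ is simple or zero.

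A composition factor $L(\lambda'',\mu'')$ of $M$ has $|\lambda''|\leq a$ and $|\lambda''|-|\mu''|=a-b$. It therefore has depth $b$ if its top is nonzero, and smaller depth otherwise. Hence $K=\bU^-M^{\tp}$. Now
\[
M^{\tp}\cong L(\lambda)\boxtimes\bigl(L(\mu')^*\ot V^*\bigr),
\]
and by the choice of $\mu'$ this surjects onto $L(\lambda)\boxtimes L(\mu)^*$. Let $B$ be the kernel. Then $K/\bU^-B$ is generated by a singular vector of weight $(\lambda,\mu)$, so it has $L(\lambda,\mu)$ as a quotient.
\end{proof}

\subsection{Reduction of depth}
We must show that $F$ preserves the injectivity of $Q\to Y\ot V^*$. The target has depth $b$, so the inductive hypothesis does not apply to it. The next lemma absorbs the factor $V^*$ into a large polynomial object.

\begin{lemma}\label{l-absorb}
Let $Y=L(\lambda,\mu')$, and let $Q\subset Y\ot V^*$ be a subobject of depth at most $|\mu'|$. Put $k=|\lambda|+1$ and $s=|\lambda|+|\mu'|+1$. Let $\nu=(c^k)$ be a rectangular partition with $c\geq2s$. Then there is a polynomial object $Z$ and a morphism $V^*\ot\Delta(\nu)\to Z$ such that the kernel of the composite
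\[
\phi:Q\ot\Delta(\nu)\to Y\ot V^*\ot\Delta(\nu)\to Y\ot Z
\]
is contained in $Q\ot\rad\Delta(\nu)$.
\end{lemma}

\begin{proof}
We work in $\Rep_q(\GL_N)$ at a large index $j$. The module $Z$ will have length bounded independently of $j$, so the result passes to the ultraproduct.

Let $\bU_P\subset\bU$ be the parabolic subalgebra obtained by omitting the generators $\sF_k^{(r)}$. The functor $\Ind=\bU\ot_{\bU_P}-$ is exact by the PBW theorem. For a $\bU$-module $X$ and a $\bU_P$-module $X'$ there is a natural isomorphism $\Ind(X\ot X')\cong X\ot\Ind X'$.

Let $\xi_i\in V^*$ be a vector of weight $-\varepsilon_i$. The span $V'$ of $\xi_{k+1},\dots,\xi_N$ is a $\bU_P$-submodule, and we put $V''=V^*/V'$. The highest weight vector $v$ of $\Delta(\nu)$ spans a $\bU_P$-module $\Bbbk_\nu$. Define
\[
Z=(V^*\ot\Delta(\nu))\big/\bU\cdot(V'\ot v).
\]
This module is generated by the image of $\xi_k\ot v$, which is killed by all $\sE_i^{(r)}$ with $r>0$. So $Z$ is a quotient of $\Delta(\nu-\varepsilon_k)$. In particular it is polynomial and has bounded length.

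We claim that $Q\to Y\ot V''$ is injective. Its kernel $Q\cap(Y\ot V')$ is stable under $\bU^+$, so if it is nonzero then it contains a singular vector. By Lemma \ref{l-singular}, this vector has weight $\eta=(\lambda,\mu')-\varepsilon_i$ for some $i>k$. The $i$-th entry of $(\lambda,\mu')$ is at most $0$, so $\eta^-=|\mu'|+1$. This contradicts the bound on the depth of $Q$, and proves the claim.

Tensoring with $\Bbbk_\nu$ and applying $\Ind$, we obtain an injection
\[
\tilde\phi:Q\ot\Ind\Bbbk_\nu\to Y\ot\Ind(V''\ot\Bbbk_\nu)
\]
which covers $\phi$. We compare the two maps using a grading. Give a vector of weight $\eta$ the degree $\eta_1+\dots+\eta_k$, and shift the grading of $\Ind\Bbbk_\nu$ so that $v$ has degree $0$. The degrees of $Y\ot V^*$, and hence those of $Q$, lie in $[-s,s]$.

By (Q1), the kernel of $\Ind\Bbbk_\nu\to\Delta(\nu)$ is $J=\sum_{r>c}\bU^-\sF_k^{(r)}v$, which lies in degrees less than $-c$. The kernel of $Y\ot\Ind(V''\ot\Bbbk_\nu)\to Y\ot Z$ is the image of $Y\ot V^*\ot J$. It therefore lies in degrees less than $s-c\leq-s$. As $\tilde\phi$ is injective, it follows that $\ker\phi$ lies in degrees less than $-s$.

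Suppose finally that $\ker\phi$ has nonzero image in $Q\ot L(\nu)$. This image contains a singular vector. By Lemma \ref{l-singular} the vector has a nonzero component in $Q\ot v$, so its degree is at least $-s$. This is a contradiction.
\end{proof}

\begin{prop}\label{p-mono}
Let $F$ satisfy the hypotheses of Thm.~\ref{t-lift}, and suppose that $F(\cU_{\leq b-1})\subset\cT$ for some $b\geq1$. Let $Y$ be simple of depth $b-1$, and let $i:Q\to Y\ot V^*$ be a subobject of depth at most $b-1$. Then $F((Y\ot V^*)/Q)\in\cT$.
\end{prop}

\begin{proof}
Both $F(Q)$ and $F(Y\ot V^*)\cong F(Y)\ot F(V^*)$ lie in $\cT$. We must show that $C=\ker F(i)$ is zero.

Apply Lemma \ref{l-absorb} with $c$ divisible by $e$. In $\cU$ the object $L(\nu)$ is then a Schur functor of $V^{[1]}$. So in both the quantum and the classical case, hypothesis (2) gives $F(L(\nu))\neq0$.

The source and target of $\phi$ lie in $\cU_{\leq b-1}$, on which $F$ is an exact functor to $\cT$. Since $\phi$ factors through $i\ot\Id$, we obtain
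\[
C\ot F(\Delta(\nu))\subset\ker F(\phi)\subset F(Q)\ot F(\rad\Delta(\nu)).
\]
So $C\ot F(\Delta(\nu))$ has zero image in $F(Q)\ot F(L(\nu))$. But this image is $C\ot F(L(\nu))$. Hence $C=0$.
\end{proof}

This completes the proof of Thm.~\ref{t-lift}. Its classical case identifies the centre.

\begin{cor}\label{c-centre}
The M\"uger centre of $\cU(n,\tau)$ is monoidally equivalent to the abelian envelope $\cV_\delta$ of $\uRep(\GL_\delta)$, with $\delta$ given by (\ref{eq-delta}).
\end{cor}

\begin{proof}
By Prop.~\ref{p-ultra} the centre is $\cU^{\cl}$. By (Q2) its tilting objects form the category $\uRep(\GL_\delta)$. A faithful monoidal functor $\uRep(\GL_\delta)\to\cT$ induces a monoidal functor $D^b(\cU^{\cl})\to D^b(\cT)$, which restricts to an exact functor on $\cU^{\cl}$ by Thm.~\ref{t-lift}. An exact extension is determined by its effect on tilting complexes, so it is unique. This is the universal property of the abelian envelope.
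\end{proof}

\section{Tensor functors from Hecke objects}\label{s-hecke}

We now construct the functors to which Thm.~\ref{t-lift} applies. We define them on polynomial objects in \S\ref{s-schur} and extend them to duals in \S\ref{s-trace}. The remaining subsections prove Thm.~\ref{t-intro-main} and Thm.~\ref{t-intro-env}.

\subsection{Polynomial functors of a Hecke object}\label{s-schur}
Let $\Phi:\OS(z,t)\to\cT$ be a monoidal functor to a tensor category, and put $W=\Phi(V)$. Then $H_d$ acts on $W^{\ot d}$. By (Q2), the assignment
\[
\Gamma^\alpha\mapsto\Hom_{H_d}(M^\alpha,W^{\ot d})=\bigotimes_i\Gamma^{\alpha_i}W\subset W^{\ot d}
\]
defines a functor $\Proj\to\cT$. Each morphism acts as the restriction of an element of $H_d$, so this functor is monoidal. It extends to a right exact monoidal functor $S_W:\Pol\to\cT$, whose derived functor
\[
\mathbb{L}S_W:D^b(\Pol)\simeq K^b(\Proj)\to D^b(\cT)
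\]
is also monoidal. Right exactness gives $S_W(\Lambda^d)=\Lambda^dW$ and $S_W(V^{[1]})=W^{[1]}$.

If $\Phi$ is a ribbon functor, then $S_W$ preserves braidings and twists. This holds on tensor powers of $V$, hence on their subobjects $\Gamma^\alpha$, and hence on all quotients of sums of these.

\begin{defn}
The object $W$ is \emph{regular} if $\mathbb{L}S_W(V^{[1]})\in\cT$. It is \emph{generic} if $S_W(\Fr L^{\cl}(\nu))\neq0$ for every partition $\nu$.
\end{defn}

\begin{prop}\label{p-regular}
The object $W$ is regular if and only if $S_W$ is exact. If $e=2$ then every $W$ is regular.
\end{prop}

\begin{proof}
The functor $\mathbb{L}S_W$ sends $\Pol$ into $D^{\leq0}$. If $W$ is regular, it also sends $\Pol$ into $D^{\geq0}$ by Prop.~\ref{p-poly}, so $S_W$ is exact. The converse is clear.

If $e=2$ then $(T_1-q)^2=0$, and $V^{[1]}$ has the projective resolution
\[
0\to\Gamma^2\hookrightarrow V\ot V\xrightarrow{\,T_1-q\,}\Gamma^2 .
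\]
It stays exact on applying $S_W$, because $\Gamma^2W=\ker(T_1-q)$.
\end{proof}

\begin{eg}
For $e\geq3$ regularity is a genuine condition. Let $W$ be invertible with $\sigma_{W,W}=-q^{-1}$. Then $\Gamma^2W=0$, so $\Lambda^eW=W^{\ot e}\neq0$. On the other hand, $\Lambda^eV$ is the image of the antisymmetrizer $y_e$, where
\begin{equation}\label{eq-y}
y_d=\sum_{w\in\mathfrak{S}_d}(-q)^{-\ell(w)}T_w .
\end{equation}
The element $y_e$ acts on $W^{\ot e}$ by $\sum_wq^{-2\ell(w)}=0$. So $S_W$ is not exact.
\end{eg}

\subsection{Partial traces}\label{s-trace}
Let $\cP\subset\cU$ be the full monoidal subcategory on the objects $\Lambda^\alpha$. Since it is full, it is closed under the partial traces $\Tr$ of $\cU$. The category $\cP$ does not depend on $n$ and $\tau$, but these traces do.

\begin{lemma}\label{l-trace}
Let $W$ be a Hecke object with twist $q^n$ and $\dim\Lambda^eW=\tau$. Then $S_W:\cP\to\cT$ preserves partial traces.
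\end{lemma}

\begin{proof}
A trace over a tensor product is an iterated trace. So it suffices to treat traces over $\Lambda^k$, and we use induction on $k$. By induction, traces over $\Lambda^a\ot\Lambda^{k-a}$ are preserved for $0<a<k$.

We first check that $\dim\Lambda^k$ is preserved. For $k=1$ and $k=e$ this holds by hypothesis. Otherwise take $a=1$ if $e\nmid k$, and $a=e$ if $e\mid k$. Then $\genfrac{[}{]}{0pt}{1}{k}{a}$ equals $[k]$ or $\pm k/e$, and so is nonzero. By (Q3), $\dim\Lambda^k$ is the trace of an idempotent on $\Lambda^a\ot\Lambda^{k-a}$, and this is preserved.

Now let $f:\Lambda^\alpha\ot\Lambda^k\to\Lambda^\beta\ot\Lambda^k$ be a double coset diagram. Suppose that the last factor of the target is merged from more than one strand. Then $f=(\Id\ot m)h$ for a merge $m:\Lambda^a\ot\Lambda^{k-a}\to\Lambda^k$ with $0<a<k$. In both $\cU$ and $\cT$ we have
\[
\Tr_{\Lambda^k}\bigl((\Id\ot m)h\bigr)=\Tr_{\Lambda^a\ot\Lambda^{k-a}}\bigl(h(\Id\ot m)\bigr),
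\]
so the trace of $f$ is preserved. The same argument applies if the last factor of the source is split.

In the remaining case $f=(f_2\ot\Id)\,g\,(f_1\ot\Id)$, where $g$ is the braid of a reduced word whose last strand at each end is labelled by $\Lambda^k$. Every permutation has a reduced word which uses the last simple reflection at most once. So $g$ has the form $g_1\ot\Id$ or $(g_2\ot\Id)(\Id\ot\sigma_{\Lambda^k,\Lambda^k}^{\pm1})(g_1\ot\Id)$. Its partial trace is $(\dim\Lambda^k)g_1$ or $g_2(\Id\ot\theta_{\Lambda^k}^{\pm1})g_1$ respectively. Both expressions are preserved by $S_W$.
\end{proof}

\begin{prop}\label{p-extend}
For $W$ as in Lemma \ref{l-trace}, the restriction of $S_W$ to $\cP$ extends to a ribbon functor $\Tilt\to\cT$. A monoidal isomorphism between the restrictions to $\cP$ of two ribbon functors $\Tilt\to\cT$ extends uniquely to $\Tilt$.
\end{prop}

\begin{proof}
Joyal, Street and Verity attach to a traced monoidal category $\cP$ a ribbon category $\Int\cP$. Its objects are pairs $(X,Y)$, and its morphisms $(X,Y)\to(X',Y')$ are the morphisms $X\ot Y'\to X'\ot Y$ of $\cP$. Restriction is an equivalence from the groupoid of ribbon functors out of $\Int\cP$ to that of monoidal functors out of $\cP$ which preserve braidings, twists and traces \cite{JSV96,HK10}.

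The functor $\Int\cP\to\cU$ given by $(X,Y)\mapsto X\ot Y^*$ is fully faithful by duality. So $\Tilt$ is the additive Karoubian completion of $\Int\cP$, and the result follows from Lemma \ref{l-trace}.
\end{proof}

\subsection{The universal property}

\begin{thm}\label{t-universal}
Let $\cT$ be a ribbon tensor category. Then $G\mapsto G(V)$ is an equivalence from the groupoid of exact ribbon functors $\cU(n,\tau)\to\cT$ to the groupoid of regular, generic Hecke objects $W$ with twist $q^n$ and $\dim\Lambda^eW=\tau$.
\end{thm}

\begin{proof}
Let $G$ be an exact ribbon functor and $W=G(V)$. As $G$ preserves kernels and cokernels, its restriction to $\Pol$ is canonically isomorphic to $S_W$. So $W$ is regular and $\dim\Lambda^eW=\tau$. It is generic because $G$ is faithful.

Conversely, let $W$ be an object as in the statement. Prop.~\ref{p-extend} and Prop.~\ref{p-ultra} give a triangulated monoidal functor
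\[
F:D^b(\cU)\simeq K^b(\Tilt)\to D^b(\cT),
\]
which preserves braidings and twists. Each object of $\Pol$ is isomorphic in $D^b(\Pol)$ to a complex of polynomial tilting objects, and $S_W$ is exact by Prop.~\ref{p-regular}. So $F$ agrees with $S_W$ on $\Pol$. In particular $F$ sends $V$ and $V^{[1]}$, and therefore their duals, into $\cT$. Genericity is hypothesis (2) of Thm.~\ref{t-lift}. That theorem shows that $F$ restricts to an exact ribbon functor $\cU\to\cT$, and $F(V)=W$.

Finally, let $G$ and $G'$ be exact ribbon functors. An isomorphism $G(V)\to G'(V)$ induces $H_d$-equivariant isomorphisms of tensor powers, by naturality of the braiding. It therefore extends uniquely to a monoidal isomorphism on $\Proj$, then on $\Pol$, and then on $\Tilt$ by Prop.~\ref{p-extend}. It extends uniquely to $\cU$ because an exact functor is computed on tilting complexes.
\end{proof}

It follows that $\cU(n,\tau)$ does not depend on the choices made in \S\ref{s-ultra}.

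\begin{cor}\label{c-nonintegral}
Let $W$ be a Hecke object with twist $q^n$, and suppose that $\tau=\dim\Lambda^eW$ satisfies $e\tau\notin\Z$. If $W$ is regular, in particular if $e=2$, then $W$ is generic and is the image of $V$ under an exact ribbon functor out of $\cU(n,\tau)$.
\end{cor}

\begin{proof}
The functor $S_W$ is exact, and the classes of the $\Lambda^\alpha$ span the Grothendieck group of $\Pol$. So $S_W$ preserves all dimensions by Lemma \ref{l-trace}. The hook content formula gives
\[
\dim\Fr L^{\cl}(\nu)=\pm\prod_{(i,j)\in\nu}\frac{\delta+j-i}{h(i,j)},
\]
where $h(i,j)$ is the hook length. This is nonzero, since $\delta\notin\Z$ by (\ref{eq-delta}). Now apply Thm.~\ref{t-universal}.
\end{proof}

\subsection{A family of local abelian envelopes}

\begin{thm}\label{t-envelopes}
\begin{enumerate}
\item If $t\notin\pm q^\Z$, then there is no monoidal functor from $\OS(z,t)$ to a tensor category.
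\item If $t=\pm q^n$, then each $\cU(n,\tau)$ is a local abelian envelope of $\OS(z,t)$. Different values of $\tau$ give different local abelian envelopes.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) we use Deligne's obstruction \cite{Del07}, a nilpotent endomorphism with nonzero trace. The element $y_e$ of (\ref{eq-y}) satisfies $y_e^2=(\sum_wq^{-2\ell(w)})y_e=0$. We also have
\[
y_d=y_{d-1}\bigl(1-q^{-1}T_{d-1}+q^{-2}T_{d-1}T_{d-2}-\cdots\bigr).
\]
Closing the last strand gives $z^{-1}(tq^{-2(d-1)}-t^{-1})y_{d-1}$. Hence
\[
\Tr(y_e)=\prod_{i=0}^{e-1}\frac{tq^{-2i}-t^{-1}}{z}\neq0 .
\]
Suppose that $\Phi$ is a monoidal functor to a tensor category. Let $X=\Phi(V^{\ot e})$ and $f=\Phi(y_e)$. The trace of $y_e$ is the composite of $(f\ot\Id)\mathrm{coev}=(\Id\ot f^*)\mathrm{coev}$ with the image $\mathrm{ev}':X\ot X^*\to\One$ of a cap. The first map factors through $\im f\ot\im f^*$. The second vanishes on this subobject, because $\mathrm{ev}'(f\ot f^*)=\mathrm{ev}'(f^2\ot\Id)=0$. This is a contradiction.

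For (2) we may take $t=q^n$, since changing the sign of the twist identifies the monoidal categories $\OS(z,t)$ and $\OS(z,-t)$. By Thm.~\ref{t-cou}, we have $\iota\cong G\Phi$ for a local abelian envelope $\Phi:\OS(z,t)\to\cT$ and an exact monoidal functor $G:\cT\to\cU$. We show that $G$ is an equivalence.

Put $S=S_{\Phi(V)}$. As $G$ is exact, $GS$ is isomorphic to the inclusion of $\Pol$. As $G$ is also faithful, it is bijective on $\Hom(S(X),S(Y))$ for all $X,Y\in\Pol$. The mate
\[
S(Y)^*\ot S(X)\to S(X)\ot S(Y)^*
\]
of $S(\sigma_{X,Y})$ is invertible, because its image under $G$ is. So the objects $S(\Lambda^\alpha)\ot S(\Lambda^\beta)^*$ generate a full additive Karoubian subcategory of $\cT$ which is monoidal and contains the image of $\Phi$. By duality, $G$ restricts to an equivalence from this subcategory to $\Tilt$.

The inverse equivalence induces a monoidal functor $F:D^b(\cU)\to D^b(\cT)$ with $GF\cong\Id$. Since $G$ is exact and faithful, $F$ restricts to an exact functor $\cU\to\cT$. We have $FG\Phi\cong\Phi$, so $FG\cong\Id$ by Thm.~\ref{t-cou}. Thus $\cU(n,\tau)$ is a local abelian envelope.

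Finally, consider an exact monoidal functor $\cU(n,\tau)\to\cU(n,\tau')$ which commutes with the embeddings of $\OS(z,t)$. It preserves the pivotal isomorphism of $V^{\ot e}$ and the subobject $\Lambda^eV=\im y_e$. It therefore preserves the dimension of $\Lambda^eV$, and $\tau=\tau'$.
\end{proof}

\end{document}
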